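\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\crit}{crit}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathcal{E}_\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}^*}
\newcommand{\ka}{\kappa}
\newcommand{\rest}{\upharpoonright}
\newcommand{\LD}{=_{\mathrm{LD}}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{A free left distributive algebra of elementary embeddings on $2^\lambda$ generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Laver, a nontrivial elementary embedding $j\colon V_\lambda\to V_\lambda$ generates a free left distributive algebra under application. Brooke-Taylor, Cramer and Miller Edwards obtained two free generators from the axiom I2 and asked whether I3 suffices; continuum many generators have since been announced. We show that I2 gives $2^\lambda$ free generators, the largest possible number, and that a hypothesis of strictly smaller consistency strength already does so. From I3 alone we obtain $2^{\aleph_0}$ free generators, and we show that a generic finite tuple of embeddings is free. We also prove in ZFC that the inverse limit of the Laver tables contains a free algebra on two, or on continuum many, generators if and only if the first rows of the tables have unbounded periods.
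\end{abstract}

\section{Introduction}

A binary operation is \emph{left distributive} (LD) if it satisfies $a(bc)=(ab)(ac)$. Conjugation in a group is the standard example, but it obeys further laws, such as $aa=a$. Natural examples that obey no further law are harder to find, and the first one came from set theory.

Write $\E$ for the set of nontrivial elementary embeddings of $V_\lambda$ into itself, where $\lambda$ is a limit ordinal. The axiom I3 says that some $\E$ is nonempty, and the stronger axiom I2 says that some $\E$ has a $\Sigma^1_1$-elementary member. One member of $\E$ can be \emph{applied} to another, and this operation is left distributive. Laver \cite{L92} proved that every $j\in\E$ generates a free LD algebra. He went on to show that the finite algebras now called Laver tables are quotients of it, and deduced from I3 that the periods of their first rows are unbounded \cite{L95}. Dehornoy \cite{D94} found a free one-generated algebra in the braid groups, working in ZFC, and Larue \cite{Larue} extended this to several generators. No proof in ZFC of the statement about periods is known.

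Free algebras of embeddings on several generators are much more recent. Brooke-Taylor, Cramer and Miller Edwards \cite{BCM} constructed one on two generators from I2, and they asked whether I3 is enough. They also deduced from I2 that the inverse limit $\D$ of the Laver tables contains a free two-generated algebra. Cramer, Ho, Miller Edwards and Trang report in \cite[Section 1]{CHMT} that further work from 2026 gives any number of generators up to $2^{\aleph_0}$. On the side of finite algebras, Van Name \cite{VN} used large cardinals to embed free LD algebras with many generators in inverse limits of \emph{multigenic} Laver tables, a larger class than the classical tables.

Our main result determines the number of generators available under the hypothesis of \cite{BCM}. If $\E$ has a $\Sigma^1_1$-elementary member, then $\E$ contains a free LD algebra on $2^\lambda$ generators (Corollary \ref{maincor}). This cannot be improved, since $V_\lambda$ has only $2^\lambda$ subsets. The generators can be chosen dense in $\E$, and they remain free when composition is added to the language. The proof uses only a consequence of I2 whose consistency strength is strictly smaller (Proposition \ref{flex}).

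The same method gives two further results. First, I3 alone yields $2^{\aleph_0}$ free generators, and it implies that the free $r$-tuples form a dense $G_\delta$ subset of $\E^r$. In particular the question of \cite{BCM} has a positive answer. We have not seen the work reported in \cite{CHMT}, and the passage cited does not specify its hypothesis, so the existence of $2^{\aleph_0}$ generators under I3 may overlap with it. Second, we find the exact hypothesis needed for Laver tables. Unboundedness of the periods is equivalent to the existence of a free pair in $\D$, to the existence of continuum many free generators in $\D$, and to the statement that the tables satisfy no identities beyond the consequences of the LD law (Theorem \ref{tables}).

The plan of the proof comes from \cite{BCM}: find embeddings whose ranges omit complementary intervals, show that the omissions persist under application, and appeal to Dehornoy's quadrichotomy. We replace the definability arguments and square roots of \cite{BCM} by an algebraic notion of \emph{gap}. An embedding has a gap at $[\delta,\mu)$ if, below $\mu$, it has a left factor that has critical point $\delta$ and sends $\delta$ to at least $\mu$. Gaps persist by a short computation that needs no second order elementarity and is also valid in $\D$. The intervals of a single critical sequence only allow for continuum many patterns of gaps. To go further, we use reflection to find $\ka_r$ many embeddings, any two of which cover $[\ka_n,\ka_r)$ with their gaps, and we compose infinitely many such embeddings.

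Sections \ref{free} and \ref{LC} recall what we need about free LD algebras and about embeddings. Section \ref{tools} develops gaps and proves a criterion for freeness. The generators are constructed in Section \ref{main}. Section \ref{LT} treats Laver tables and does not depend on Section \ref{main}. We work in ZFC.

\section{Free Left Distributive Algebras}\label{free}

Products are bracketed to the left, so that $abc$ means $(ab)c$. For terms $u$ and $v$ we write $u\LD v$ if $u=v$ follows from the LD law. We write $\A_\gamma$ for the free LD algebra on $\gamma$ generators. A family $\langle k_x: x\in X\rangle$ in an LD algebra is \emph{free} if, under the assignment $x\mapsto k_x$, two terms $u$ and $v$ have the same value only when $u\LD v$. Such a family generates a copy of $\A_{|X|}$.

We use the following form of Dehornoy's quadrichotomy; see \cite[Chapter V, Section 3]{D00} and \cite[Section 2]{BCM}.

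\begin{thm}[Dehornoy]\label{quad}
Let $u$ and $v$ be terms with $u\neq_{\mathrm{LD}}v$. After exchanging $u$ and $v$ if necessary, one of the following holds.
\begin{enumerate}
\item There are terms $t_1,\dots,t_n$, with $n\ge1$, such that $v\LD ut_1\cdots t_n$.
\item There are distinct variables $x,y$ and terms $p_1,\dots,p_r$, $s_1,\dots,s_m$, $t_1,\dots,t_n$, with $r,m,n\ge0$, such that
\[
u\LD \bigl(p_1(p_2(\cdots(p_rx)))\bigr)s_1\cdots s_m,\qquad
v\LD \bigl(p_1(p_2(\cdots(p_ry)))\bigr)t_1\cdots t_n.
\]
\end{enumerate}
\end{thm}

An \emph{LD monoid} is a monoid $(M,\circ,\id)$ with a second operation, application, such that
\[
(a\circ b)c=a(bc),\quad a(b\circ c)=ab\circ ac,\quad a\circ b=ab\circ a,\quad \id\,a=a,\quad a\,\id=\id.
\]
Application is then left distributive. The next lemma, a variant of Laver's conservativity argument \cite{L92}, allows us to ignore composition when proving freeness.

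\begin{lem}\label{monoid}
An infinite family in an LD monoid that is free for application also freely generates an LD monoid.
\end{lem}

\begin{proof}
The laws reduce every expression to a composite of application terms. Suppose that $p_1\circ\cdots\circ p_r$ and $q_1\circ\cdots\circ q_s$ have the same value, and let $z$ be a variable occurring in neither. By freeness, $p_1(\cdots(p_rz))\LD q_1(\cdots(q_sz))$. A single use of the LD law in a term $t_1(\cdots(t_rz))$ either takes place inside some $t_i$, or replaces a pair $t_i,t_{i+1}$ by $t_it_{i+1},t_i$, or makes the reverse replacement. None of these changes $t_1\circ\cdots\circ t_r$ in the free LD monoid. So the two composites are equal there.
\end{proof}

\section{Large Cardinal Elementary Embeddings}\label{LC}

Background for this section can be found in \cite{D10} and \cite[Section 24]{K}. For $j\in\E$ and $A\subseteq V_\lambda$, put $jA=\bigcup_{\alpha<\lambda}j(A\cap V_\alpha)$. Taking $A$ to be an embedding defines application, and $\E\cup\{\id\}$ becomes an LD monoid.

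The \emph{critical sequence} of $j$ is given by $\ka_0=\crit j$ and $\ka_{n+1}=j(\ka_n)$. Its terms are inaccessible, and by Kunen's theorem they are cofinal in $\lambda$. Hence $|V_\lambda|=\lambda$ and $|\E|\le2^\lambda$. Put $j^{(0)}=j$ and $j^{(n+1)}=jj^{(n)}$. Then
\begin{equation}\label{powers}
\crit j^{(n)}=\ka_n,\qquad j^{(n)}(\ka_s)=\ka_{s+1}\quad\text{for }s\ge n.
\end{equation}

For a limit ordinal $\gamma<\lambda$, write $k\equiv_\gamma\ell$ if $k(x)\cap V_\gamma=\ell(x)\cap V_\gamma$ for all $x\in V_\lambda$. These relations are due to Laver \cite{L95}. We list the properties that we need as axioms, so that they can be reused in Section \ref{LT}. The list is a variant of the two-sorted embedding algebras of Dougherty and Jech \cite{DJ}.

\begin{dfn}
An \emph{embedding monoid} consists of an LD monoid $M\ne\{\id\}$, a linear order $O$, a surjection $\crit\colon M\setminus\{\id\}\to O$, an action of $(M,\circ,\id)$ on $O$ by strictly increasing maps, and congruences $\equiv_\gamma$ on $M$ for $\gamma\in O$, subject to the following conditions.
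\begin{enumerate}
\item[(E1)] If $b\ne\id$, then $ab\ne\id$ and $\crit(ab)=a(\crit b)$.
\item[(E2)] If $a\ne\id$, then $a$ fixes every $\gamma<\crit a$, and the critical sequence $\crit a$, $a(\crit a)$, $a(a(\crit a)),\dots$ is strictly increasing and cofinal in $O$.
\item[(E3)] If $\gamma\le\delta$, then $\equiv_\delta$ refines $\equiv_\gamma$. For $a\ne\id$, we have $a\equiv_\gamma\id$ if and only if $\gamma\le\crit a$.
\item[(E4)] If $b\equiv_\gamma c$, then $ab\equiv_{a(\gamma)}ac$ and $a\circ b\equiv_{a(\gamma)}a\circ c$.
\item[(E5)] If $n\ge1$ and $a,b_1,\dots,b_n\ne\id$, then $a\ne ab_1\cdots b_n$.
\end{enumerate}
\end{dfn}

\begin{thm}[Laver]\label{isemb}
If $\E\neq\emptyset$, then $\E\cup\{\id\}$ is an embedding monoid, with $O$ the set of critical points of members of $\E$.
\end{thm}

Here (E1) holds by elementarity, (E2) is Kunen's theorem, and (E5) is Laver's irreflexivity theorem \cite{L92}. The facts about $\equiv_\gamma$ are in \cite{L95} and \cite[Section 1]{D10}.

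Three consequences of the axioms will be used without comment. By (E2), $a(\gamma)\ge\gamma$ for all $a$ and $\gamma$. Since $ab\circ a=a\circ b$, we have $(ab)(a(\gamma))=a(b(\gamma))$. By (E3), if $a\equiv_\mu b$ and $\crit a<\mu$, then $b\ne\id$ and $\crit b=\crit a$.

An embedding $j\in\E$ is \emph{$\Sigma^1_1$-elementary} if, for every $\Sigma^1_1$ formula $\Phi$ and every $A\subseteq V_\lambda$, the statements $\Phi(A)$ and $\Phi(jA)$ have the same truth value in $V_\lambda$. Note that ``$g\in\E$'' is a $\Sigma^1_1$ statement. It says that $g$ is a nontrivial function preserving some relation that obeys Tarski's clauses for truth in $(V_\lambda,\in)$.

\begin{thm}[Laver {\cite[Theorem 2.4, Lemma 3.1 and Theorem 3.3]{L97}}]\label{laver97}\leavevmode
\begin{enumerate}
\item The $\Sigma^1_1$-elementary members of $\E$ are closed under application and composition.
\item Let $k_0,k_1,\ldots\in\E$ have strictly increasing critical points with supremum $\bar\lambda$. For $x\in V_{\bar\lambda}$, let $J(x)$ be the eventual value of $(k_0\circ\cdots\circ k_n)(x)$. Then $J$ maps $\bar\lambda$ cofinally into $\lambda$, and for every $A\subseteq V_{\bar\lambda}$ it is an elementary embedding of $(V_{\bar\lambda},\in,A)$ into $(V_\lambda,\in,\bigcup_{\alpha<\bar\lambda}J(A\cap V_\alpha))$.
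\end{enumerate}
\end{thm}

\section{Technical Tools: Gaps and Infinite Compositions}\label{tools}

Until Lemma \ref{infcomp} we work in an arbitrary embedding monoid $M$.

\begin{dfn}
Let $\delta<\mu$ be in $O$. The interval $[\delta,\mu)$ is a \emph{gap} of $k\in M$ if there are $h\neq\id$ and $m$ in $M$ such that
\[
\crit h=\delta,\qquad h(\delta)\ge\mu,\qquad k\equiv_\mu h\circ m.
\]
\end{dfn}

Taking $m=\id$, we see that $[\crit h,\mu)$ is a gap of $h$ whenever $\crit h<\mu\le h(\crit h)$. Part (4) of the next lemma is our substitute for the propagation lemma in \cite[Section 5]{BCM}.

\begin{lem}\label{gaps}
Let $[\delta,\mu)$ be a gap of $k$, let $p\in M$, and let $q\in M\setminus\{\id\}$.
\begin{enumerate}
\item $[\delta,\mu)$ is a gap of $k\circ p$, and of every $k'$ with $k'\equiv_\mu k$.
\item $[p(\delta),p(\mu))$ is a gap of $pk$.
\item $\crit(kq)\notin[\delta,\mu)$. In particular, $k\ne\id$.
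\item If $\crit(kq)<\delta$, then $[\delta,\mu)$ is a gap of $kq$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $h$ and $m$ witnessing the gap. Part (1) holds because $\equiv_\mu$ is a congruence.

For (2), axiom (E4) gives $pk\equiv_{p(\mu)}p(h\circ m)=ph\circ pm$. Moreover $\crit(ph)=p(\delta)$ and $(ph)(p(\delta))=p(h(\delta))\ge p(\mu)$.

For (3) and (4), put $n=mq$. Then $n\ne\id$ and $kq\equiv_\mu(h\circ m)q=hn$. Suppose that $\crit(kq)<\mu$, so that $\crit(kq)=h(\crit n)$. Since $h(\delta)\ge\mu$, we must have $\crit n<\delta$, and so $\crit(kq)=\crit n<\delta$. This proves the first claim of (3), and the second follows by taking $q=h$.

Continuing under the same supposition, let $\alpha$ be the last term of the critical sequence of $n$ below $\delta$. Then $h(\alpha)=\alpha$ and $n(\alpha)\ge\delta$, so
\[
(hn)(\delta)>(hn)(h(\alpha))=h(n(\alpha))\ge h(\delta)\ge\mu.
\]
As $h\equiv_\delta\id$, axiom (E4) now gives $hn\circ h\equiv_\mu hn$. Therefore
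\[
kq\equiv_\mu hn\equiv_\mu hn\circ h=h\circ n,
\]
and the pair $h,n$ witnesses (4).
\end{proof}

\begin{dfn}
Elements $k,\ell\in M\setminus\{\id\}$ are \emph{complementary}, written $k\perp\ell$, if there is a strictly increasing sequence $\langle\delta_i:i<\omega\rangle$, cofinal in $O$, such that every interval $[\delta_i,\delta_{i+1})$ is a gap of $k$ or a gap of $\ell$.
\end{dfn}

\begin{prop}\label{perp}
Suppose that $k\perp\ell$, and let $q\in M\setminus\{\id\}$. Then
\[
k\ne\ell,\qquad qk\perp q\ell,\qquad kq\perp\ell,\qquad k\circ q\perp\ell.
\]
\end{prop}

\begin{proof}
Let $\langle\delta_i\rangle$ witness $k\perp\ell$, and choose $b$ with $\crit b=\delta_0$. Then $\crit(kb)\ge\delta_0$ lies in some $[\delta_i,\delta_{i+1})$. By Lemma \ref{gaps}(3), this interval is not a gap of $k$. So it is a gap of $\ell$, and $k\ne\ell$.

By Lemma \ref{gaps}(2), the sequence $\langle q(\delta_i)\rangle$ witnesses $qk\perp q\ell$. By Lemma \ref{gaps}(4), the terms $\delta_i$ above $\crit(kq)$ witness $kq\perp\ell$. Finally, $k\circ q$ moves $\crit k$ and so is not $\id$, and Lemma \ref{gaps}(1) gives $k\circ q\perp\ell$.
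\end{proof}

\begin{thm}\label{criterion}
In an embedding monoid, every pairwise complementary family in $M\setminus\{\id\}$ is free.
\end{thm}

\begin{proof}
Let $\langle k_x:x\in X\rangle$ be such a family, and write $\bar t$ for the value of a term $t$. By (E1), no $\bar t$ is $\id$. Suppose that $u\neq_{\mathrm{LD}}v$, and apply Theorem \ref{quad}. In its first case, $\bar u\ne\bar v$ by (E5).

In the second case, start from $k_x\perp k_y$. Applying $\bar p_r,\dots,\bar p_1$ in turn, Proposition \ref{perp} gives
\[
\bar p_1(\cdots(\bar p_rk_x))\perp\bar p_1(\cdots(\bar p_rk_y)).
\]
The relation $\perp$ is symmetric, and it is preserved when one side is multiplied on the right. Multiplying the first side by $\bar s_1,\dots,\bar s_m$ and the second by $\bar t_1,\dots,\bar t_n$, we obtain $\bar u\perp\bar v$. Hence $\bar u\ne\bar v$.
\end{proof}

To build members of $\E$ with prescribed gaps we use infinite compositions. These are the direct limit form of Laver's inverse limits \cite[Section 3]{L97}.

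\begin{lem}\label{infcomp}
Let $\langle\delta_i:i<\omega\rangle$ be a strictly increasing sequence of critical points, cofinal in $\lambda$, and let $h_i\in\E\cup\{\id\}$ satisfy $h_i\equiv_{\delta_i}\id$. Assume that
\begin{equation}\label{conv}
\text{for every $\alpha<\lambda$ there is an $i$ with }(h_i\circ\cdots\circ h_0)(\alpha)<\delta_{i+1}.
\end{equation}
Then for each $N<\omega$ the maps $h_i\circ\cdots\circ h_N$ converge pointwise, as $i\to\infty$, to an elementary embedding $K_N\colon V_\lambda\to V_\lambda$ with $K_N\equiv_{\delta_N}\id$. If $i\ge N$, then every gap $[\delta,\mu)$ of $h_i$ with $\mu\le\delta_{i+1}$ is a gap of $K_N$.
\end{lem}

\begin{proof}
For $t>i$, the embedding $h_t$ is the identity on $V_{\delta_{i+1}}$. So for a given $\alpha$, the inequality in \eqref{conv} holds for all large $i$. Take such an $i\ge N$. Embeddings do not decrease ordinals, so $h_i\circ\cdots\circ h_N$ maps $V_\alpha$ into $V_{\delta_{i+1}}$, and later factors leave these values fixed. Thus $K_N$ is defined and agrees on each $V_\alpha$ with a finite composite. It is therefore elementary.

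For $t\ge i\ge N$ we have $h_t\circ\cdots\circ h_N\equiv_{\delta_{i+1}}h_i\circ\cdots\circ h_N$ and $h_t\circ\cdots\circ h_N\equiv_{\delta_N}\id$. These relations are defined pointwise, so they hold of $K_N$ as well. The last claim now follows from Lemma \ref{gaps}(1).
\end{proof}

\section{Constructing a free left distributive algebra on $2^\lambda$ generators}\label{main}

Fix $j\in\E$, with critical sequence $\langle\ka_n:n<\omega\rangle$. By a \emph{complementary system} on a set $X$ we mean a family of embeddings $K_{x,N}\in\E$, for $x\in X$ and $N<\omega$, such that
\[
\crit K_{x,N}\ge\ka_N,\qquad K_{x,N}\perp K_{y,N'}\quad\text{whenever }x\ne y.
\]
We begin with what can be done using $j$ alone.

\begin{prop}\label{I3sys}
There is a complementary system on a set of size $2^{\aleph_0}$.
\end{prop}

\begin{proof}
Let $X$ be a family of $2^{\aleph_0}$ infinite, coinfinite subsets of $\omega$, any two of which have finite intersection. Given $A\in X$, put $\delta_i=\ka_i$, and let $h_i=\id$ for $i\in A$ and $h_i=j^{(i)}$ for $i\notin A$. By \eqref{powers},
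\[
(h_i\circ\cdots\circ h_0)(\ka_n)\le\ka_{n+i+1-|A\cap[0,i]|},
\]
and the right side is below $\ka_{i+1}$ once $|A\cap[0,i]|>n$. So Lemma \ref{infcomp} applies, and gives embeddings $K_{A,N}$.

If $i\ge N$ and $i\notin A$, then $[\ka_i,\ka_{i+1})$ is a gap of $j^{(i)}$ and hence of $K_{A,N}$. In particular $K_{A,N}\ne\id$. For distinct $A,B\in X$, every large $i$ is outside $A$ or outside $B$. So a tail of $\langle\ka_i\rangle$ witnesses $K_{A,N}\perp K_{B,N'}$.
\end{proof}

\begin{rmk}
The generators in \cite{BCM} are $k=j\circ j^{(1)}\circ j^{(2)}\circ\cdots$ and $\ell=j^{(1)}\circ j^{(2)}\circ\cdots$. The law $a\circ b=ab\circ a$ gives
\[
j\circ j^{(1)}\circ\cdots\circ j^{(n)}=j^{(2n)}\circ\cdots\circ j^{(2)}\circ j^{(0)}.
\]
So $k$ and $\ell$ are the embeddings $K_{A,0}$ for $A$ the set of odd numbers and the set of even numbers, respectively. By Theorem \ref{criterion}, this same pair is free for every $j\in\E$.
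\end{rmk}

Limits of elements of the countable monoid generated by $j$ number at most $2^{\aleph_0}$. A larger system needs other embeddings, and the following property supplies them.

\begin{dfn}
The embedding $j$ is \emph{flexible} if, whenever $n<r<\omega$ and $\eta<\ka_r$, there is a $g\in\E$ with
\[
\crit g=\ka_n,\qquad \eta<g(\ka_n),\qquad g(\ka_{r-1})<\ka_r.
\]
\end{dfn}

\begin{prop}\label{flex}
Suppose that $j$ is $\Sigma^1_1$-elementary.
\begin{enumerate}
\item The embedding $j$ is flexible.
\item There is a $\bar\lambda<\ka_0$ such that $\mathcal{E}_{\bar\lambda}$ has a flexible member. Hence I2 implies the consistency of ZFC together with the existence of a flexible embedding.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), fix $n<r$ and $\eta<\ka_r$. Let $\Phi(\beta)$ say that some $g\in\E$ satisfies $\crit g=\ka_n$, $\eta<g(\ka_n)$ and $g(\ka_{r-1})<\beta$. This is a $\Sigma^1_1$ statement whose other parameters are below $\ka_r$.

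Put $t=r-n$. The composite of $t$ copies of $j^{(n)}$ has critical point $\ka_n$, and sends $\ka_n$ to $\ka_r$ and $\ka_{r-1}$ to $\ka_{r+t-1}$. So $\Phi(\ka_{r+t})$ holds. The composite of $t$ copies of $j^{(r)}$ is $\Sigma^1_1$-elementary by Theorem \ref{laver97}(1). It sends $\ka_r$ to $\ka_{r+t}$ and fixes the other parameters. Hence $\Phi(\ka_r)$ holds, as required.

For (2) we use Laver's method of inverse limit reflection \cite{L97}. Let $W_0\subseteq V_\lambda$ code the satisfaction relation of $(V_\lambda,\in)$, the embedding $j$, its critical sequence, and a witness $g$ for each triple $(n,r,\eta)$. That $W_0$ codes such data is expressed by a first order sentence $\sigma$ about $(V_\lambda,\in,W_0)$.

For any $W\subseteq V_\lambda$ and $\eta<\ka_0$ there are $k\in\E$ and $W'\subseteq V_\lambda$ with $kW'=W$ and $\eta<\crit k<\ka_0$. Indeed, this assertion is $\Sigma^1_1$ in $W$, $\eta$ and $\ka_0$, and its image under $j$ is witnessed by $k=j$ and $W'=W$. We may therefore choose $k_n$ and $W_{n+1}$ recursively so that $k_nW_{n+1}=W_n$ and the critical points $\delta_n$ of the $k_n$ increase strictly and stay below $\ka_0$. Their supremum $\bar\lambda$ is below $\ka_0$.

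Since $W_{n+1}\cap V_{\delta_n}=W_n\cap V_{\delta_n}$, there is a set $\bar W\subseteq V_{\bar\lambda}$ with $\bar W\cap V_{\delta_n}=W_n\cap V_{\delta_n}$ for all $n$. Let $J$ be as in Theorem \ref{laver97}(2). For $n\geq1$ and $\alpha<\delta_n$,
\[
J(\bar W\cap V_\alpha)=(k_0\circ\cdots\circ k_{n-1})(W_n\cap V_\alpha)=W_0\cap V_{J(\alpha)}.
\]
So $J$ embeds $(V_{\bar\lambda},\in,\bar W)$ elementarily in $(V_\lambda,\in,W_0)$. The first structure thus satisfies $\sigma$, and $\bar W$ codes a flexible member of $\mathcal{E}_{\bar\lambda}$ with its witnesses. All these objects lie in $V_{\ka_0}$, which is a model of ZFC.
\end{proof}

The next lemma is the step that takes us past the continuum. Each embedding it produces has gaps covering all of $[\ka_n,\ka_r)$ apart from one subinterval, and these subintervals are pairwise disjoint.

\begin{lem}\label{block}
Suppose that $j$ is flexible and $n<r<\omega$. There is a set $H\subseteq\E$ of cardinality $\ka_r$ with the following properties.
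\begin{enumerate}
\item Every $h\in H$ satisfies $\crit h=\ka_n$ and $h(\ka_{r-1})<\ka_r$.
\item For any two distinct members of $H$ there is a critical point $\xi$, with $\ka_n<\xi<\ka_r$, such that $[\ka_n,\xi)$ is a gap of one of them and $[\xi,\ka_r)$ is a gap of the other.
\item For every $\alpha<\lambda$ we have $\sup_{h\in H}h(\alpha)<\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Using flexibility and the regularity of $\ka_r$, choose $g_\beta\in\E$ for $\beta<\ka_r$ recursively so that $\crit g_\beta=\ka_n$ and, writing $\xi_\beta=g_\beta(\ka_n)$,
\[
\sup_{\beta'<\beta}g_{\beta'}(\ka_{r-1})<\xi_\beta\le g_\beta(\ka_{r-1})<\ka_r.
\]
The embedding $g_{\beta+1}j^{(n)}$ has critical point $\xi_{\beta+1}$. By (E2), some composite $f_\beta$ of finitely many copies of it satisfies $f_\beta(\xi_{\beta+1})\ge\ka_r$. Put $h_\beta=f_\beta\circ g_\beta$.

Since $g_\beta(\ka_{r-1})<\xi_{\beta+1}=\crit f_\beta$, the embeddings $h_\beta$ and $g_\beta$ agree on all ordinals up to and including $\ka_{r-1}$. So $h_\beta$ satisfies (1). Also $h_\beta(\ka_n)=\xi_\beta$, so the $h_\beta$ are distinct.

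Let $\beta<\gamma<\ka_r$ and put $\xi=\xi_{\beta+1}$. The factorization $h_\beta=f_\beta\circ g_\beta$ shows that $[\xi,\ka_r)$ is a gap of $h_\beta$. Since $\crit h_\gamma=\ka_n$ and $h_\gamma(\ka_n)=\xi_\gamma\ge\xi$, the interval $[\ka_n,\xi)$ is a gap of $h_\gamma$. This gives (2).

Finally, associate to $\beta$ the function from $\omega$ to $\omega$ that sends $s$ to the least $t$ with $h_\beta(\ka_s)<\ka_t$. As $2^{\aleph_0}<\ka_r$, a single function is associated to $\ka_r$ many $\beta$. Let $H$ consist of the corresponding $h_\beta$. Then (3) holds as well.
\end{proof}

\begin{prop}\label{I2sys}
If $j$ is flexible, then there is a complementary system on the power set of $\lambda$.
\end{prop}

\begin{proof}
We choose integers $0=n_0<n_1<\cdots$ and sets $H_i\subseteq\E$ recursively. Suppose that $n_i$ and $H_0,\dots,H_{i-1}$ are given. By Lemma \ref{block}(3), used $i$ times, there is an $n_{i+1}>n_i$ such that
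\[
(h_{i-1}\circ\cdots\circ h_0)(\ka_i)\le\ka_{n_{i+1}-1}\qquad\text{for all }h_0\in H_0,\dots,h_{i-1}\in H_{i-1}.
\]
(For $i=0$ the composite is the identity.) Let $H_i$ be given by Lemma \ref{block} for the pair $n_i<n_{i+1}$, and put $\delta_i=\ka_{n_i}$. For any choice of $h_i\in H_i$, $i<\omega$, we have $\crit h_i=\delta_i$ and
\[
(h_i\circ\cdots\circ h_0)(\ka_i)\le h_i(\ka_{n_{i+1}-1})<\delta_{i+1}.
\]
So every such sequence satisfies the hypotheses of Lemma \ref{infcomp}.

Since $2^{\delta_i}<\delta_{i+1}=|H_i|$, we can fix an injection of the power set of $\delta_i$ into $H_i$. For $x\subseteq\lambda$, let $h_{x,i}$ be the image of $x\cap\delta_i$, and put
\[
K_{x,N}=\cdots\circ h_{x,N+1}\circ h_{x,N}.
\]
This embedding is the identity below $\delta_N\ge\ka_N$.

Let $x\ne y$ and $N,N'<\omega$. For all large $i$ we have $i\geq N,N'$ and $h_{x,i}\ne h_{y,i}$. For these $i$, Lemma \ref{block}(2) splits $[\delta_i,\delta_{i+1})$ at a point $\zeta_i$ into a gap of $h_{x,i}$ and a gap of $h_{y,i}$, in some order. By Lemma \ref{infcomp}, the two pieces are gaps of $K_{x,N}$ and $K_{y,N'}$ respectively. So neither embedding is the identity, and the sequence $\delta_i<\zeta_i<\delta_{i+1}<\zeta_{i+1}<\cdots$, started at a large $i$, witnesses $K_{x,N}\perp K_{y,N'}$.
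\end{proof}

We can now prove the main theorem. It says that any family of embeddings of the appropriate size can be made free by an arbitrarily small perturbation.

\begin{thm}\label{mainthm}
Suppose that $\E\ne\emptyset$. Let $\theta=2^\lambda$ if $\E$ has a flexible member, and let $\theta=2^{\aleph_0}$ otherwise. Given any $m_x\in\E$ and $\alpha_x<\lambda$ for $x<\theta$, there is a free family $\langle k_x:x<\theta\rangle$ in $\E$ such that
\[
k_x\rest V_{\alpha_x}=m_x\rest V_{\alpha_x}\qquad\text{for all }x<\theta.
\]
This family also freely generates an LD monoid.
\end{thm}

\begin{proof}
Proposition \ref{I2sys} or Proposition \ref{I3sys} gives a complementary system on $\theta$. For each $x$, choose $N_x$ with $\ka_{N_x}>m_x(\alpha_x)$ and put $k_x=K_{x,N_x}\circ m_x$. Then $k_x$ agrees with $m_x$ on $V_{\alpha_x}$. The $k_x$ are pairwise complementary by Proposition \ref{perp}. Now apply Theorem \ref{criterion} and Lemma \ref{monoid}.
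\end{proof}

Give $\E$ the topology whose basic open sets are $\{k:k\rest V_\alpha=m\rest V_\alpha\}$, for $m\in\E$ and $\alpha<\lambda$. It is completely metrizable, because $\E\cup\{\id\}$ is closed in a countable product of discrete spaces and $\E$ is open in $\E\cup\{\id\}$. Application is continuous, because $k\ell\rest V_\alpha$ is a restriction of $k(\ell\rest V_\alpha)$.

\begin{cor}\label{maincor}\leavevmode
\begin{enumerate}
\item Suppose that $\E$ has a $\Sigma^1_1$-elementary member, or merely a flexible one. Then $\A_\gamma$ embeds in $\E$ if and only if $\gamma\le2^\lambda$. Moreover, $\E$ has a dense free subset of cardinality $2^\lambda$.
\item Suppose that $\E\ne\emptyset$. Then $\A_{2^{\aleph_0}}$ embeds in $\E$. For $1\le r\le\omega$, the free $r$-tuples form a dense $G_\delta$ subset of $\E^r$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), use Proposition \ref{flex}(1) and the bound $|\E|\le2^\lambda$, and let $(m_x,\alpha_x)$ run through $\E\times\lambda$ in Theorem \ref{mainthm}. For (2), the theorem gives the embedding and the density. Freeness of an $r$-tuple is the conjunction of countably many inequations between terms, and each of these defines an open set.
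\end{proof}

We do not know whether I3 alone yields more than $2^{\aleph_0}$ free generators, or even whether it implies $|\E|>2^{\aleph_0}$.

\section{Translation into Laver Tables}\label{LT}

The \emph{Laver table} $A_n$ is $\mathbb{Z}/2^n\mathbb{Z}$ with the unique left distributive operation $*$ such that $a*1=a+1$ for all $a$. The following facts are theorems of ZFC; see \cite[Chapters X and XI]{D00} and \cite{DJ}.
\begin{enumerate}
\item[(T1)] Reduction modulo $2^n$ is a homomorphism from $A_{n+1}$ onto $A_n$.
\item[(T2)] For each $a\in A_n$ there is an $e_n(a)\le n$ such that $a*b=a*c$ if and only if $b\equiv c\pmod{2^{e_n(a)}}$. If $a\ne0$, then $a*b>a$ for all $b$, where residues are represented by $1,\dots,2^n$.
\item[(T3)] With $a\circ b=a*(b+1)-1$, the table $A_n$ is an LD monoid with unit $0$.
\item[(T4)] For each $a\in A_n$ there are an $s\le n$ and an embedding of $A_s$ in $A_n$ that sends $1$ to $a$.
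\end{enumerate}
The inverse limit $\D$ of the tables is thus an LD monoid on the set of $2$-adic integers, and its operations are continuous. The first row of $A_n$ has period $2^{e_n(1)}$, so unboundedness of the periods is the statement
\[
\lim_{n\to\infty}e_n(1)=\infty.\tag{P}
\]
Laver \cite{L95} derived (P) from I3. It is equivalent to the freeness of the subalgebra of $\D$ generated by $1$; see \cite{DJ}.

For $a\in\D$, write $e_n(a)$ for $e_n(a\bmod2^n)$. Call $a$ \emph{total} if $e_n(a)\to\infty$. Let $\nu$ be the $2$-adic valuation. The next proposition is close to the construction of an embedding algebra in \cite{DJ}, but we need it for limit points as well.

\begin{prop}\label{total}
Assume (P). The total elements of $\D$ include all nonnegative integers. They form an embedding monoid $M$ in which $O=\omega$, $\crit=\nu$, and $\equiv_n$ is congruence modulo $2^n$.
\end{prop}

\begin{proof}
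The row of $a$ in $A_n$ has $2^{e_n(a)}$ distinct entries, and the row in $A_{n+1}$ projects onto it at most two-to-one. So $e_n(a)\le e_{n+1}(a)\le e_n(a)+1$. Define the action by
\[
a[m]=\sup\{n:e_n(a)\le m\},\qquad a[\infty]=\infty.
\]
Then $a[m]\ge m$, and $a$ is total exactly when $a[m]$ is finite for all finite $m$. In that case $m\mapsto a[m]$ is strictly increasing, since $e_n(a)$ grows in steps of at most $1$. By (T2) and (T3),
\begin{equation}\label{val}
\nu(a*b-a*c)=\nu(a\circ b-a\circ c)=a[\nu(b-c)].
\end{equation}
Taking $c=0$ gives $\nu(a*b)=a[\nu(b)]$. Hence
\[
(a\circ b)[m]=\nu(a*(b*2^m))=a[b[m]],\qquad (a*b)[m]\le(a*b)[a[m]]=a[b[m]].
\]
So $M$ is closed under $\circ$ and $*$, and we have a monoid action on $\omega$. The unit $0$ is total, and $1$ is total by (P). Since $r+1=r*1$, all positive integers are total. In particular $\nu$ maps $M\setminus\{0\}$ onto $\omega$.

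Axioms (E1) and (E4) follow from \eqref{val}, and (E3) is clear. For (E2), let $a\ne0$. If $m<\nu(a)$, then $a$ is $0$ in $A_{m+1}$, so $e_{m+1}(a)=m+1$ and $a[m]=m$. If $m\ge\nu(a)$, then by (T2) the row of $a$ in $A_{m+1}$ omits $1$, so $e_{m+1}(a)\le m$ and $a[m]>m$.

For (E5), let $a,b_1,\dots,b_t$ be nonzero members of $M$. The elements $a$, $a*b_1$, $(a*b_1)*b_2,\dots$ are nonzero by (E1), so they are all nonzero in some $A_n$. There they increase strictly, by (T2).
\end{proof}

In $M$, gaps can be read off from binary expansions. For related facts about binary digits in Laver tables, see \cite[Section 5.3]{Biane}.

\begin{lem}\label{digit}
Assume (P). If $a\in M$ has binary digit $1$ in position $n$, then $[n,n+1)$ is a gap of $a$.
\end{lem}

\begin{proof}
Write $a\equiv2^n+r\pmod{2^{n+1}}$ with $0\le r<2^n$. In $A_{n+1}$, the element $2^n*(r+1)$ is congruent to $r+1$ modulo $2^n$ by (T1), and it exceeds $2^n$ by (T2). So it is $2^n+r+1$, and $a\equiv_{n+1}2^n\circ r$. Both $2^n$ and $r$ lie in $M$. The critical point of $2^n$ is $n$, and $2^n[n]\ge n+1$.
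\end{proof}

\begin{thm}\label{tables}
The following are equivalent.
\begin{enumerate}
\item The statement (P) holds.
\item There is a free subset of $\D$ having $2^{\aleph_0}$ members in every nonempty open set.
\item For each finite $r\ge1$, the free $r$-tuples form a dense $G_\delta$ subset of $(\D)^r$.
\item The algebra $\A_2$ embeds in $\D$.
\item Every identity in the operation $*$ that holds in all Laver tables follows from the LD law.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Nonnegative integers are total, so we can choose $0=n_0<n_1<\cdots$ with $e_{n_{i+1}}(r)>i$ whenever $0\le r<2^{n_i}$. Let $X$ be a family of $2^{\aleph_0}$ infinite, coinfinite subsets of $\omega$ with pairwise finite intersections. For $A\in X$, let $a_A$ be any $2$-adic integer with the following property: for all but finitely many $i$, its digits in positions $[n_i,n_{i+1})$ are all $0$ if $i\in A$, and all $1$ if $i\notin A$. Then $a_A\ne0$.

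For large $i\in A$, the element $a_A$ is congruent modulo $2^{n_{i+1}}$ to an integer in $[0,2^{n_i})$. So $e_{n_{i+1}}(a_A)>i$ for these $i$, and $a_A$ is total. If $A\ne B$, then in every large position at least one of $a_A$ and $a_B$ has digit $1$. By Lemma \ref{digit}, $a_A\perp a_B$. By Theorem \ref{criterion}, the family $\langle a_A:A\in X\rangle$ is free. Any finite number of digits of each $a_A$ may be prescribed, so we can place $2^{\aleph_0}$ of them in each of the countably many basic open sets. This proves (2).

Statement (2) gives the density in (3), and freeness is a $G_\delta$ condition as in Corollary \ref{maincor}. Clearly (3) implies (4). It also implies (5): an identity that does not follow from the LD law fails at a free tuple in $\D$, and hence fails in some $A_n$.

Finally, suppose that (1) fails. Then there is an $m$ such that $1*2^m=0$ in every $A_n$. Define terms by $x_{[1]}=x$ and $x_{[t+1]}=x_{[t]}*x$. The equation
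\[
(x*x_{[2^m]})*x=x
\]
holds at $x=1$ in every table. By (T4) it holds at every element of every table, and so throughout $\D$. It does not follow from the LD law, because a variable is LD-equivalent only to itself. So (4) and (5) both fail.
\end{proof}

Large cardinals are used in \cite[Theorem A]{CHMT} to show that the finitely generated free LD algebras are $\Sigma_1$-elementarily equivalent. The arithmetical statement (P) is enough for this.

\begin{cor}
Assume (P). For every finite $r\ge1$, the algebras $\A_r$ and $\A_1$ satisfy the same existential sentences.
\end{cor}

\begin{proof}
Since $\A_1$ embeds in $\A_r$, only one direction needs proof. Write the witnesses to an existential sentence true in $\A_r$ as terms in the generators. The equations that these terms satisfy hold at every $r$-tuple from $\D$. The finitely many inequations required hold on an open set of $r$-tuples, which is nonempty by Theorem \ref{tables}. This set contains a tuple of positive integers. So the sentence is true in the subalgebra generated by $1$, which is a copy of $\A_1$.
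\end{proof}

\end{document}
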